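\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMME}[THM]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\B{\mathcal B}
\def\rr{\bar r}
\newcommand\A[1]{{\bf (#1)}}
\newcommand\AEul{\A{A${}_{D,{\rm Eul}}$}}
\newcommand\Am{\A{A${}_{D,m}$}}
\newcommand\AS{\A{A${}_S$}}

\title[Weak Error by Doubling]{Weak Error for Fractional in Time P(I)DEs by a Doubling Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the pointwise error bounds of Kelbert, Konakov and Menozzi for Markov chain approximations of P(I)DEs with a Caputo time derivative. One quadratic recursion covers the Brownian Euler scheme, chains with non Gaussian innovations and the stable Euler scheme. It replaces the parametrix and Edgeworth expansions of these schemes. Our bounds imply the original ones, up to three corrections of the statements, each of which we show to be necessary.
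\end{abstract}
\maketitle

\section{Introduction}

This note deals with Markov chain approximations of the Cauchy problem
\begin{equation}\label{CAUCHY}
\partial_t^\beta u=Lu\ \text{ on }(0,\infty)\times\R^d,\qquad u(0,\cdot)=f.
\end{equation}
Here $\partial_t^\beta$ is the Caputo derivative of order $\beta\in(0,1)$, and $L$ generates a uniformly elliptic SDE with Brownian or symmetric stable noise. The fundamental solution is the density of the SDE evaluated at an independent inverse stable subordinator. Kelbert, Konakov and Menozzi \cite[Theorems 3.1 and 3.2]{KKM} discretized both processes and bounded the resulting error on the densities. We give a simpler proof of both theorems.

The proof in \cite{KKM} integrates error bounds at deterministic times against the density of the inverse subordinator, which is controlled through Zolotarev's asymptotics. Most of the work lies in the deterministic bounds. They come from parametrix and Edgeworth expansions \cite{KM00,KM02,KM09}, from their stable counterparts \cite{Kol,KMe}, and from Malliavin calculus \cite{GL}. The later work known to us relies on the same tools. We mention \cite{KKuM} for a parametrix bound valid for any number of steps, and \cite{BR}, where direct and adjoint consistency are combined with a Malliavin type regularization of the chain.

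We use none of these estimates. Let $P$ and $Q$ be the one-step kernels of the SDE and of the scheme, and put $E_n=Q^n-P^n$. Then
\begin{equation}\label{DOUBLE}
E_{i+j}=E_iP^j+P^iE_j+E_iE_j .
\end{equation}
Take $i\approx j$. In the first two terms the error acts on a heat kernel, which is smooth, so one-step consistency gives the right order. The last term is quadratic. Hence an error which is small at one scale has the right order at all later scales, and a limit theorem \emph{without rate} is enough to start. No smoothing estimate uniform in $n$ is needed for the scheme. The random time then enters only through two Markov inequalities.

Identity \eqref{DOUBLE} is borrowed from the finite element analysis of parabolic problems with nonsmooth data, see \cite{BSTW} and \cite[Chapter 3]{Tho}. Our contribution is to use it as a contraction in pointwise heat kernel norms. The telescoping along the exact semigroup is that of Talay and Tubaro \cite{TT}. Tail bounds were used in place of the density of the subordinator by Chen, Kim, Kumagai and Wang \cite{CKKW}.

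Apart from standard calculus and probability, we quote three classical facts, stated where they are used: Gaussian bounds for the derivatives of a diffusion kernel, Gnedenko's local limit theorem for i.i.d.\ sums, and the convergence in law of the Euler scheme. None of them contains a rate of convergence.

Section \ref{OBJ} introduces the random times and Section \ref{RES} states the results. Section \ref{PROOF} derives them from one-step estimates, and Section \ref{PERSP} indicates a possible extension. The one-step estimates are proved in Appendix \ref{APP_LOC}. Appendix \ref{APP_CEX} justifies the three corrections.

\section{Probabilistic Objects Associated with the Caputo Derivative}\label{OBJ}

Let $S$ be the subordinator with $\E e^{-\mu S_u}=e^{-u\mu^\beta}$. Fix a horizon $T>0$ and a step $h\in(0,1)$, and put
\[
s=T^\beta,\quad t_n=nh,\quad Z=\inf\{u:S_u>T\},\quad Z^h=\inf\{t_n:S_{t_n}>T\}.
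\]
Then $0<Z\le Z^h\le Z+h$ a.s. The main proofs use nothing else about these times than the next lemma.

\begin{LEMME}[Tails of the random times]\label{TAILS}
Let $h\le s$ and $V\in\{Z/s,Z^h/s\}$. There are constants $c_\beta,C_\beta>0$ such that
\[
\P[V\le v]\le 2v\quad(v>0),\qquad \E\exp\big(c_\beta V^{1/(1-\beta)}\big)\le C_\beta .
\]
\end{LEMME}
\begin{proof}
By Markov's inequality,
\[
\P[Z\le sv]\le\P[S_{sv}\ge T]\le\frac{\E[1-e^{-S_{sv}/T}]}{1-e^{-1}}\le 2v .
\]
With $\mu=(v/2)^{1/(1-\beta)}$, we also have $\P[Z>sv]\le\P[S_{sv}\le T]\le e^{\mu-v\mu^\beta}=e^{-\mu}$. It remains to note that $Z/s\le V\le Z/s+1$.
\end{proof}

\section{Assumptions and Main Results}\label{RES}

\subsection{Coefficients and Approximation Scheme}
The SDE and its scheme start at $x$, are independent of $S$, and are given by
\[
dX_t=b(X_t)dt+\sigma(X_{t^-})dY_t,\qquad
X^h_{t_{n+1}}=X^h_{t_n}+hb(X^h_{t_n})+h^{1/\alpha}\sigma(X^h_{t_n})\eta_{n+1},
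\]
with i.i.d.\ innovations $\eta_n$. We keep the hypotheses of \cite{KKM}. The coefficients $b,\sigma$ and their derivatives up to order $6$ are bounded, the matrix $\sigma\sigma^*$ is uniformly elliptic, and one of the following holds.
\begin{trivlist}
\item[\AEul] $\alpha=2$, $Y$ is a Brownian motion and $\eta_1$ is standard Gaussian.
\item[\Am] $\alpha=2$, $Y$ is a Brownian motion and $\eta_1$ is centered with identity covariance. Its density is $C^4$, with derivatives of order $0$ to $4$ bounded by $C(1+|z|)^{-M}$. Here $M>d(2m+1)+4$ for an integer $m\ge2(d+1)$.
\item[\AS] $\alpha\in(0,2)$, $Y$ is symmetric $\alpha$-stable, $\eta_1$ has the law of $Y_1$, and $b=0$ if $\alpha\le1$. The spherical part of the L\'evy measure has a $C^3$ density and is non degenerate, that is, $\E e^{i\langle\xi,Y_1\rangle}\le e^{-c|\xi|^\alpha}$ for some $c>0$.
\end{trivlist}
Let $p(t,x,y)$ and $p^h(t_n,x,y)$ be the transition densities. The densities of $X_Z$ and $X^h_{Z^h}$ are
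\[
p_T(x,y)=\E\,p(Z,x,y),\qquad p_T^h(x,y)=\E\,p^h(Z^h,x,y).
\]
Constants $C$ depend only on $d$, $\beta$, the bounds on the coefficients and the law of $\eta_1$. We write $\|b\|$ for the sup norm of $b$, and
\[
r=|x-y|,\qquad \rr=r/s^{1/\alpha},\qquad \Phi_a(\rr)=1+\int_0^1(v^{1/\alpha}+\rr)^{-a}dv .
\]
For $\rr\ge1$ we have $\Phi_a(\rr)\le2$. For $\rr\le1$, it is at most $C\rr^{\alpha-a}$, $C\log(e/\rr)$ or $C$, according as $a>\alpha$, $a=\alpha$ or $a<\alpha$.

\subsection{Diffusive Case}

\begin{THM}[Error bounds]\label{THM_D}
There is $C$ such that, for all $h\in(0,1)$, $s=T^\beta\ge h$ and $x\ne y$,
\begin{align}
|p_T-p_T^h|(x,y)&\le C\,(h/s)^\kappa\,s^{-d/\alpha}(1+T)^C\,\Phi_{d+\alpha\kappa}(\rr)\,W,\label{ERR}\\
(p_T+p_T^h)(x,y)&\le C\,s^{-d/\alpha}(1+T)^C\,\Phi_d(\rr)\,W,\label{DENS}
\end{align}
with the following values of $\kappa$ and $W$.
\begin{trivlist}
\item[-] \textbf{Euler Scheme.} Under \AEul, $\kappa=1$ and
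\[W=\exp\big(C\|b\|^{2/\beta}T-\rr^{2/(2-\beta)}/C\big).\]
\item[-] \textbf{Markov Chain.} Under \Am, $\kappa=1/2$ and $W=(1+\rr)^{-m}$.
\end{trivlist}
\end{THM}

\subsection{Strictly Stable Case}

\begin{THM}\label{THM_S}
Under \AS, the bounds \eqref{ERR} and \eqref{DENS} hold in the same range, with $\kappa=1$ and $W=(1+\rr)^{-d-\alpha}$.
\end{THM}

\noindent\textbf{Comments on the results.}
\begin{trivlist}
\item[-] \textbf{Comparison with \cite{KKM}.} The error bounds there are stated for $T>h^{1/2}$, $T^\beta\ge h^{1/5-\varepsilon}$ and $T>h^{1/\beta}$ respectively. Each condition implies $s\ge h$. Each right-hand side is a sum of nonnegative terms, and it suffices to compare ours with those in the table. We have divided the errors by $(h/s)^\kappa s^{-d/\alpha}$ and the densities by $s^{-d/\alpha}$. We have omitted factors bounded below, and a factor $\exp(cT^\gamma)$, $\gamma>0$, which is present in every entry and absorbs $(1+T)^C$.
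\[
\begin{array}{l|l|l}
\text{Term in \cite{KKM}}&\rr\le1&\rr>1\\ \hline
\text{Euler, }h\mathcal E_{\beta,\rm Time}&\rr^{-d}&\exp(-\rr^{2/(2-\beta)}/c)\\
\text{chain, }h^{1/2}\mathcal E^M_{\beta,\rm Space,LLT}&\rr^{-\max(d-1,1)}&(1+\rr)^{-\lfloor m/(2-\beta)\rfloor}\\
\text{stable error}&\rr^{-d}&(1+\rr)^{-d-\alpha}\\
\text{diffusive }\hat p_\beta+\tilde p_\beta&1,\ \rr^{-1},\ \rr^{2-d}\ \ (d=1,2,\ge3)&\exp(-\rr^{2/(2-\beta)}/c)\\
\text{stable }\hat p_\beta+\tilde p_\beta&1+\rr^{\alpha-d}&(1+\rr)^{-d-\alpha}
\end{array}
\]
By the bounds on $\Phi_a$, our theorems imply those of \cite{KKM}, subject to the corrections below. They also show that the term $\mathcal E^{M,\varepsilon}_{\beta,\rm Space,NoLLT}$ for chains and the restriction $r\ge h^{1/\alpha}$ in the stable case can be dropped.

\item[-] \textbf{Three corrections.} The error bounds for chains and for stable noise follow exactly as stated in \cite{KKM}. The other statements need the following changes, without which they are false (Appendix \ref{APP_CEX}).
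\begin{enumerate}
\item The two Brownian Euler bounds need the factor $\exp(C\|b\|^{2/\beta}T)$. This changes nothing if $b=0$ or if $T$ stays bounded.
\item The density bound for $d=\alpha=1$ needs the logarithm contained in $\Phi_1$.
\item The bound on $p_T^h$ cannot hold for all $T>0$ at fixed $h$. The bound on $p_T$ does hold for all $T>0$, since it does not involve $h$.
\end{enumerate}
\end{trivlist}

\section{Proof of the Main Results}\label{PROOF}

We treat the three cases together. We call \AEul\ the Gaussian case and the other two the polynomial cases, with $l=m$ under \Am\ and $l=d+\alpha$ under \AS.

\subsection{Decomposition of the Error}
For fixed $x\neq y$, put
\[
G(t)=(1+t)^Ct^{-d/\alpha}\times
\begin{cases}\exp\big(C\|b\|^2t-r^2/(Ct)\big)&\text{in the Gaussian case,}\\
(1+r/t^{1/\alpha})^{-l}&\text{in the polynomial cases.}\end{cases}
\]

\begin{LEMME}[Deterministic times]\label{DET}
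For $C$ large enough, all $t>0$ and all $n\ge1$,
\[
(p+t|\partial_tp|)(t,x,y)\le CG(t),\qquad |p^h-p|(t_n,x,y)\le Cn^{-\kappa}G(t_n).
\]
\end{LEMME}

\begin{LEMME}[Random times]\label{RAND}
For $h\le s$, $U\in\{Z,Z^h\}$ and $\gamma\in\{0,\kappa\}$,
\[
\E[(s/U)^\gamma G(U)]\le Cs^{-d/\alpha}(1+T)^C\Phi_{d+\alpha\gamma}(\rr)\,W.
\]
\end{LEMME}

\begin{proof}[Proof of Theorems \ref{THM_D} and \ref{THM_S}]
We claim that
\[
|p(Z,x,y)-p^h(Z^h,x,y)|\le C(h/Z)^\kappa G(Z)+C(h/Z^h)^\kappa G(Z^h).
\]
If $Z^h=h$, bound the two densities separately by Lemma \ref{DET}. If $Z^h=t_n$ with $n\ge2$, then $Z\in[t_{n-1},t_n]$. On this interval $G\le CG(t_n)$, because $t^{d/\alpha}G(t)$ is nondecreasing. So replacing $Z$ by $t_n$ costs $Cn^{-1}G(t_n)$, and replacing $p$ by $p^h$ costs $Cn^{-\kappa}G(t_n)$. This proves the claim. Lemma \ref{RAND} now gives \eqref{ERR} with $\gamma=\kappa$, and \eqref{DENS} with $\gamma=0$.
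\end{proof}

\subsection{Random Times: Proof of Lemma \ref{RAND}}
Put $V=U/s$, $a=d+\alpha\gamma$ and $V_*=V^{1/(1-\beta)}$. By Lemma \ref{TAILS}, $\E[F(V);V\le1]\le2\int_0^1F$ for every nonincreasing $F\ge0$. Splitting at $V=1$ therefore gives
\begin{equation}\label{MASTER}
\E\big[(V^{1/\alpha}+\rr)^{-a}e^{c_\beta V_*}\big]\le C\Phi_a(\rr).
\end{equation}
Also $(1+sV)^C\le C_\delta(1+T)^Ce^{\delta V_*}$ for every $\delta>0$.

In the polynomial cases, the remaining factor in $s^{d/\alpha}V^{-\gamma}G(sV)$ is $V^{-a/\alpha}(1+\rr/V^{1/\alpha})^{-l}$, with $a\le l$. For $\rr\le1$, bound it by $(V^{1/\alpha}+\rr)^{-a}$ and use \eqref{MASTER}. For $\rr>1$, bound it by $V^{(l-a)/\alpha}\rr^{-l}$ and use Lemma \ref{TAILS}.

In the Gaussian case, for $\delta$ small,
\[
V^{-a/2}e^{-\rr^2/(CV)}\le C'(V^{1/2}+\rr)^{-a}e^{-\delta\rr^2/V}.
\]
Young's inequality gives
\[
\rr^{2/(2-\beta)}\le\rr^2/V+V_*,\qquad C\|b\|^2sV\le\delta V_*+C_\delta\|b\|^{2/\beta}T .
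\]
Take $3\delta\le c_\beta$ and apply \eqref{MASTER}.\qed

\subsection{Small Times: the Doubling Argument}\label{SMALL}
Let $\rho(z)=e^{-|z|^2/\lambda}$ in the Gaussian case, with $\lambda$ large, and $\rho(z)=(1+|z|^2)^{-l/2}$ otherwise. Put $\rho_t(z)=t^{-d/\alpha}\rho(t^{-1/\alpha}z)$. Then
\begin{equation}\label{CONV}
\rho_u*\rho_v\le C\rho_{u+v},\qquad \rho_u\le C\rho_t\ \text{ for }u\le t\le3u.
\end{equation}
Only the first bound in the polynomial cases needs comment. If $|z|^\alpha\le u+v$, bound the factor with the larger time by its supremum. Otherwise, one of the two arguments has modulus at least $|z|/2$, and that factor is at most $C(u+v)^{(l-d)/\alpha}|z|^{-l}$. In both situations the other factor has bounded integral.

We identify kernels with integral operators and set
\[\|K\|_t=\sup_{x,y}|K(x,y)|/\rho_t(x-y).\]
By \eqref{CONV}, $\|KK'\|_{u+v}\le C\|K\|_u\|K'\|_v$. Write
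\[
P_t=p(t,\cdot,\cdot),\quad P=P_h,\quad Q=p^h(h,\cdot,\cdot),\quad D=Q-P,\quad e_n=\|Q^n-P^n\|_{t_n}.
\]
The following lemma is proved in Appendix \ref{APP_LOC}.

\begin{LEMME}[One-step estimates]\label{LOC}\leavevmode
\begin{enumerate}
\item[(a)] $\|Q\|_h\le C$, and $\|\partial_x^\nu P_t\|_t\le Ct^{-|\nu|/\alpha}$ for $|\nu|\le2$, $t\le1$.
\item[(b)] $\|DP_t\|_{t+h}+\|P_tD\|_{t+h}\le C(h/t)^{1+\kappa}$ for $h\le t\le1$.
\item[(c)] $\bar e_n:=\limsup_{h\to0}e_n$ tends to $0$ as $n\to\infty$.
\end{enumerate}
\end{LEMME}

\begin{LEMME}[Doubling]\label{KEY}
If $t_n\le1$, then $e_n\le Cn^{-\kappa}$.
\end{LEMME}
\begin{proof}
Let $n\ge2$, $i=\lfloor n/2\rfloor$ and $j=n-i$. Telescoping gives
\[
E_iP^j=\sum_{k=0}^{i-1}Q^k\,DP^{n-1-k},\qquad P^iE_j=\sum_{k=0}^{j-1}P^{n-1-k}D\,Q^k .
\]
In both sums $n-1-k\ge n/3$. Moreover $\|Q^k\|_{t_k}\le C+e_k$ for $k\ge1$. By (b) and \eqref{DOUBLE}, there is thus a constant $A\ge1$ such that
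\begin{equation}\label{REC}
e_n\le An^{-\kappa}\big(1+\max_{1\le k<n}e_k\big)+Ae_ie_j .
\end{equation}

By (a), $e_n\le C^n$. With (c), this shows that $B=1+\sup_n\bar e_n$ is finite. Put $\varepsilon=1/(6A)$. Choose $N$ such that $A(1+B)\le\varepsilon N^\kappa/2$ and $\bar e_n<\varepsilon/2$ for all $n\ge N$. Then choose $h_0\le1/(2N)$ such that, for $h\le h_0$,
\[
e_n\le B\ \text{ if }n<N,\qquad e_n\le\varepsilon/2\ \text{ if }N\le n<2N.
\]
For these $h$ we show by induction that $e_n\le\varepsilon(N/n)^\kappa$ whenever $N\le n\le1/h$. This is true for $n<2N$. For $n\ge2N$ we have $i,j\ge\max(N,n/3)$, so \eqref{REC} gives
\[
e_n\le A(1+B)n^{-\kappa}+3A\varepsilon^2(N/n)^\kappa\le\varepsilon(N/n)^\kappa .
\]
Finally, if $n<N$ or $h>h_0$, then $n$ is bounded and $e_n\le C^n$ suffices.
\end{proof}

\subsection{All Times: Proof of Lemma \ref{DET}}
Let $L_\xi$ be the generator with coefficients frozen at $\xi$. For $\alpha<2$,
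\begin{equation}\label{GEN}
L_\xi f(x)=\langle b(\xi),\nabla f(x)\rangle+\frac12\int\big(f(x+z)+f(x-z)-2f(x)\big)\Theta(\xi,z)dz,
\end{equation}
where $\Theta(\xi,\cdot)$ is the L\'evy density of $\sigma(\xi)Y$. It satisfies $|\partial_\xi^\nu\Theta|\le C|z|^{-d-\alpha}$ for $|\nu|\le3$. Put $w_R=\rho((\cdot-y)/R)$. If $|\partial^\nu f|\le R^{-|\nu|}w_R$ for $|\nu|\le2$, then
\begin{equation}\label{LW}
|L_\xi f|\le C(\|b\|R^{-1}+R^{-\alpha})w_R .
\end{equation}
This is clear for $\alpha=2$. For $\alpha<2$, scale to $R=1$, and use Taylor's formula for $|z|\le1$ and \eqref{CONV} for $|z|>1$.

Since $\partial_tP_t=LP_t$, (a) and \eqref{LW} with $R=t^{1/\alpha}$ give $\|\partial_tP_t\|_t\le C/t$ for $t\le1$. Together with (a) and Lemma \ref{KEY}, this proves Lemma \ref{DET} for times at most $1$.

Let now $t>1$. We choose a weight $w$ and a number $\mu\geq 0$ such that
\begin{equation}\label{WEIGHT}
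P_uw\le e^{\mu u}w,\qquad Qw\le e^{\mu h}w,\qquad \rho(\cdot-y)+\rho*w\le Ce^\mu w .
\end{equation}
In the Gaussian case, take $w=e^{\langle\theta,\cdot-y\rangle}$ and $\mu=\|b\|^2+C|\theta|^2$, for any $\theta\in\R^d$. In the polynomial cases, take $w=w_R$ with $R=t^{1/(\alpha\wedge1)}$, and $\mu=C/t$. In all cases $L_\xi w\le\mu w$ for every $\xi$. This gives the first bound, and the second for the two Euler schemes. Under \Am, the second follows from Taylor's formula, the bound $|\nabla^2w(x+z)|\le CR^{-2}(1+|z|)^mw(x)$ and $\E|\eta_1|^{m+2}<\infty$. The third follows by completing the square, or from \eqref{CONV}.

If $t=t_n$, repeated halving cuts the $n$ steps into $J\le3t$ blocks of $n_1,\dots,n_J$ steps, each of duration in $(1/3,1]$. Then
\[
Q^n-P^n=\sum_{k=1}^JQ^{n_1+\dots+n_{k-1}}\,E_{n_k}\,P^{n_{k+1}+\dots+n_J}.
\]
We know that $\|E_{n_k}\|_1\le Ch^\kappa$ and $\|P^{n_J}\|_1\le C$. Apply \eqref{WEIGHT} from right to left, starting with the last block. Each summand is then at most $Ch^\kappa e^{3\mu t}w(x)$ in absolute value at $(x,y)$. Likewise, for any $t>1$, the kernels $P_t=P_{t-1}P_1$ and $\partial_tP_t=P_{t-1}LP_1$ are bounded by $Ce^{\mu t}w(x)$.

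Since $Jh^\kappa\le3t^2n^{-\kappa}$, it remains to check that $t^2e^{3\mu t}w(x)\le CG(t)$. In the polynomial cases this holds because $\mu t\le C$ and $R$ is a power of $t$. In the Gaussian case, take $\theta=\delta(y-x)/t$ with $\delta$ small.\qed

\section{Perspectives}\label{PERSP}
Lemma \ref{KEY} uses only the product inequality for the norms and the three properties in Lemma \ref{LOC}. It therefore applies to any scheme which has these properties for some $\kappa\le1$. Chains with innovations in the domain of attraction of a stable law, left open in \cite{KKM}, are natural candidates. We have not checked the properties in that case.

\appendix
\section{Derivation of the One-step Estimates}\label{APP_LOC}

\subsection{Diffusive Case}
We use the classical bounds of \cite[Chapter 9, Theorem 7]{Fri}. Under our hypotheses, $p$ solves $\partial_tp=L_xp=L_y^*p$ and
\begin{equation}\label{FRIED}
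(|\partial_x^\nu p|+|\partial_y^\nu p|)(t,x,y)\le Ct^{-(d+|\nu|)/2}e^{-|x-y|^2/(Ct)},\qquad|\nu|\le4,\ t\le2 .
\end{equation}
Let $k(x,\cdot)$ be the density of $\sqrt h\,b(x)+\sigma(x)\eta_1$, and put $q=2+2\kappa\in\{3,4\}$. Each $x$-derivative of $k$ costs a polynomial factor in $z$, of degree one under \Am. Since $\lambda$ is large, or $M\ge\max(m+6,2m)$, we get
\begin{equation}\label{KB}
(1+|z|)^q|\partial_x^\nu k(x,z)|\le C\rho(z)\quad(|\nu|\le q),\qquad k+|\nabla_zk|\le C\rho(z)^2 .
\end{equation}
We may also assume that the exponential in \eqref{FRIED} is at most $C\rho((x-y)/\sqrt t)^2$. This gives (a).

\medskip\noindent\emph{Proof of (b).} We have
\[
Qf(x)=\int f(x+\sqrt hz)k(x,z)dz,\qquad Q^*f(y)=\int\big[f\,k(\cdot,z)\big](y-\sqrt hz)dz .
\]
Take $f=P_t(\cdot,y_0)$ in the first formula and $f=P_t(y_0,\cdot)$ in the second. Taylor's formula in the increment $\sqrt hz$ gives the Kramers--Moyal expansions
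\[
Qf=\sum_{|\nu|<q}\frac{\mathfrak m_\nu\,\partial^\nu f}{\nu!}+\mathcal R,\qquad
Q^*f=\sum_{|\nu|<q}\frac{(-\partial)^\nu(\mathfrak m_\nu f)}{\nu!}+\mathcal R',
\]
where $\mathfrak m_\nu(x)=\E\big(hb(x)+\sqrt h\sigma(x)\eta_1\big)^\nu$. By \eqref{FRIED}, \eqref{KB} and \eqref{CONV}, both remainders are bounded by
\[
C(h/t)^{q/2}\int_0^1(\rho_{\theta^2h}*\rho_t)(\cdot-y_0)\,d\theta\le C(h/t)^{1+\kappa}\rho_{t+h}(\cdot-y_0).
\]
Up to $O(h^2)$ in $C_b^3$, the moments of order $0,1,2$ are $1$, $hb$, $h\sigma\sigma^*$. Those of order $3$ occur only for Gaussian innovations, and are then $O(h^2)$. Hence, up to $O((h/t)^{1+\kappa})$ in the norm $\|\cdot\|_{t+h}$,
\[
QP_t=P_t+hL_xP_t,\qquad P_tQ=P_t+hL_y^*P_t,\qquad P_{t+h}=P_t+h\partial_tP_t .
\]
The last expansion uses $\partial_t^2p=L_x^2p$ and \eqref{FRIED}. The three right-hand sides coincide, which proves (b).

\medskip\noindent\emph{Proof of (c).} Fix $n$, put $t=nh$, and let $h\to0$ along a sequence, with arbitrary starting points $x=x_h$. We may assume that $\sigma(x_h)\to\sigma_0$. The variables $(X_t^h-x)/\sqrt t$ and $(X_t-x)/\sqrt t$ differ by $O(\sqrt t)$ in $L^2$ from $\sigma(x)\Sigma_n$ and $\sigma(x)Y_t/\sqrt t$, where $\Sigma_n=n^{-1/2}\sum_{j\le n}\eta_j$. So they converge in law to $\sigma_0\Sigma_n$ and $\sigma_0Y_1$.

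Their densities, and the gradients of these, are bounded by $C_n\rho^2$. For the scheme this follows from $\nabla_yQ^n=Q^{n-1}\nabla_yQ$, \eqref{KB}, and \eqref{CONV} for the profile $\rho^2$. By the Arzel\`a--Ascoli theorem the densities converge locally uniformly, hence uniformly after division by $\rho$. Thus $\bar e_n=0$ for Gaussian innovations. Under \Am,
\[
\bar e_n\le C\sup_z(1+|z|)^m|f_n(z)-g(z)|,
\]
where $f_n$ and $g$ are the densities of $\Sigma_n$ and $Y_1$.

Gnedenko's theorem \cite[Theorem 19.1]{BhR} states that $f_n\to g$ uniformly if the summands are centered, with identity covariance and a bounded density. In particular the $f_n$ are uniformly bounded. For $n\ge2$, split $\Sigma_n$ into two independent halves. They have uniformly bounded densities and, by the Marcinkiewicz--Zygmund inequality, uniformly bounded moments of order $m+1$. Inserting $|z|^{m+1}\le C(|z'|^{m+1}+|z-z'|^{m+1})$ in their convolution gives $|z|^{m+1}f_n(z)\le C$. So the convergence also holds with the weight $(1+|z|)^m$.\qed

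\medskip
The proof of Theorem \ref{THM_D} is now complete.

\subsection{Strictly Stable Case}
Here we also prove the bounds on $P_t$, because only three derivatives of the spherical density are available. (The expansion in \cite{KMe} is stated with more than $d+4$.)

Let $K_u(x,\cdot)$ be the density of $x+ub(x)+\sigma(x)Y_u$, so that $Q=K_h$. We quote only the convergence in law of the Euler scheme with bounded Lipschitz coefficients \cite{JP}: $K_{u/n}^nf\to P_uf$ pointwise for $f\in C_b$.

Measuring time in units of $t\le1$ and space in units of $t^{1/\alpha}$ replaces $(b,\sigma)$ by $(t^{1-1/\alpha}b(t^{1/\alpha}\cdot),\sigma(t^{1/\alpha}\cdot))$, which obey the same bounds. We call this \emph{rescaling}. It turns estimates with weight $\rho$ into estimates with weight $\rho_t$.

\medskip\noindent\emph{Step 1: small and large increments.}
Let $\B$ be the Banach space of $C^3$ functions with $|\partial^\nu g|\le C(1+|z|)^{-|\nu|}\rho$ for $|\nu|\le3$. Equivalently, $|\partial^\nu(z^\mu g)|\le C\rho$ for $|\mu|\le|\nu|\le3$. Now $\partial^\nu(z^\mu(g*g'))$ is a sum of terms $\partial^{\nu_1}(z^{\mu_1}g)*\partial^{\nu_2}(z^{\mu_2}g')$ with $|\mu_i|\le|\nu_i|$. So $\B$ is a convolution algebra, by \eqref{CONV}.

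A smooth cutoff of the L\'evy measure splits $Y_1$ into two independent parts. The small jumps have a Schwartz characteristic function, by non degeneracy. The large jumps are compound Poisson with jump density in $\B$. Hence the density $\varphi_u$ of $Y_u$ satisfies $\varphi_1\in\B$, that is,
\begin{equation}\label{PHI}
|\partial^\nu\varphi_u(z)|\le Cu\,(u^{1/\alpha}+|z|)^{-d-\alpha-|\nu|},\qquad|\nu|\le3 .
\end{equation}

For $\zeta=(u,z)$, put $\tau_\zeta f(x)=f(x+ub(x)+\sigma(x)z)$. The operator $\tau[u,g]=\int\tau_{(u,z)}g(z)dz$ has kernel
\[
|\det\sigma(x)|^{-1}g\big(\sigma(x)^{-1}(y-x-ub(x))\big).
\]
For $0\le u\le2$, its derivatives in $(x,y)$ up to order $3$ are bounded by $C\|g\|_\B\,\rho(x-y)$. Fix a small $\delta$ and a smooth $\chi:\R^{1+d}\to[0,1]$, equal to $1$ near $0$ and supported in $\{|\zeta|<\delta\}$. With $\zeta_u=(u,Y_u)$,
\[
K_u=\E[\chi(\zeta_u)\tau_{\zeta_u}]+B_u,\qquad B_u=\tau[u,g_u],\qquad g_u=(1-\chi(u,\cdot))\varphi_u .
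\]
By \eqref{PHI}, $\|g_u\|_\B\le Cu$ for $u\le1$. We shall also use
\begin{equation}\label{DYN}
|\E F(\zeta_u)-F(0)|\le Cu\|F\|_{C_b^2},\qquad|\E[\chi(\zeta_u)\zeta_u^iF(\zeta_u)]|\le Cu\|F\|_{C_b^1}.
\end{equation}
The first bound is Dynkin's formula. For the second, write $F=F(0)+O(|\zeta|)$ and apply the first to $\chi\zeta^i$ and $\chi|\zeta|^2$.

\medskip\noindent\emph{Step 2: smooth test functions.}
Fix $y_0$. Let $J_kf$ be the vector $(\partial^\nu f/\rho(\cdot-y_0))_{|\nu|\le k}$, and let $|f|_k$ be the essential supremum of its Euclidean norm. Derivatives are weak; by mollification we may assume $f$ smooth in the proofs. We claim that, for $u,v\le1$, both $K$ and its adjoint $K^*$ satisfy
\begin{align}
|K_uf|_k&\le(1+Cu)|f|_k\qquad(k=0,3),\label{S1}\\
|K_uf-f|_0&\le Cu|f|_2,\label{S2}\\
|(K_uK_v-K_{u+v})f|_0&\le Cuv|f|_3 .\label{S3}
\end{align}
By Step 1, $|B_uf|_3+|B_u^*f|_3\le Cu|f|_0$. For $|\zeta|\le2\delta$, the map $x\mapsto x+ub(x)+\sigma(x)z$ is a diffeomorphism. So $\tau_\zeta$ and $\tau_\zeta^*$ both have the form
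\[
f\mapsto a(\cdot,\zeta)f(\psi(\cdot,\zeta)),\qquad a(x,0)=1,\quad\psi(x,0)=x,
\]
with $a$ and $\psi-x$ bounded in $C^5$. Only this form is used for the small increments, so we treat $K$ and $K^*$ together. The bound \eqref{S2} follows at once from \eqref{DYN}.

For \eqref{S1}, the chain rule gives $J_k(\tau_\zeta f)(x)=\Pi(x,\zeta)(J_kf)(\psi(x,\zeta))$. The matrix $\Pi$ is $C^2$ in $\zeta$, uniformly in $x$ and $y_0$, and $\Pi(x,0)=I$. For $\delta$ small and any unit vector $e$, the function $F=\chi\,|\Pi(x,\cdot)^*e|$ is thus bounded in $C^2$, with $F(0)=1$. By \eqref{DYN},
\[
\big\langle e,\E[\chi(\zeta_u)J_k(\tau_{\zeta_u}f)(x)]\big\rangle\le|f|_k\,\E F(\zeta_u)\le(1+Cu)|f|_k .
\]

For \eqref{S3}, let $\zeta,\zeta'$ be independent copies of $\zeta_u,\zeta_v$. Then $K_uK_v-K_{u+v}=\E[\tau_\zeta\tau_{\zeta'}-\tau_{\zeta+\zeta'}]$. With $\chi=\chi(\zeta)$ and $\chi'=\chi(\zeta')$, insert
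\[
1=\chi\chi'+(1-\chi)+(1-\chi')-(1-\chi)(1-\chi').
\]
On the support of $\chi\chi'$, the quantity $(\tau_\zeta\tau_{\zeta'}-\tau_{\zeta+\zeta'})f(x)$ has the form
\[
a_1f(\psi_1)-a_2f(\psi_2)=(a_1-a_2)f(\psi_1)+a_2\int_0^1\big\langle\psi_1-\psi_2,\nabla f(\psi_2+\theta(\psi_1-\psi_2))\big\rangle d\theta .
\]
The $C^5$ functions $a_1-a_2$ and $\psi_1-\psi_2$ vanish when $\zeta=0$ or $\zeta'=0$. So this expression equals $\sum\zeta^i\zeta'^jF_{ij}(\zeta,\zeta')$, with $\|F_{ij}\|_{C^2}\le C|f|_3\,\rho(x-y_0)$. The second bound in \eqref{DYN}, used in each variable, gives the factor $uv$.

The other three terms have kernels bounded by $Cuv\rho(x-y)$, which suffices for $K$ and $K^*$. Indeed, the term with $1-\chi$ is $B_uK_v-\tau[u+v,g_u*\varphi_v]$, and both operators are within this bound of $B_u$. For the first, apply \eqref{S2} for $K_v^*$ to $B_u(x,\cdot)$. For the second, apply \eqref{S2} with $b=0$, $\sigma=I$ to $g_u$, and the mean value theorem to the shift $vb(x)$. The term with $1-\chi'$ is handled in the same way. The last term is $B_uB_v-\tau[u+v,g_u*g_v]$, for which \eqref{CONV} suffices. This proves the claim.

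Now write $K_v^n-K_{nv}=\sum_{j=1}^{n-1}K_v^{n-1-j}(K_vK_{jv}-K_{(j+1)v})$ with $v=u/n$, and let $n\to\infty$. Bounds on $|\cdot|_k$ pass to weak limits, so \eqref{S1} and \eqref{S3} give
\begin{equation}\label{LIM}
|P_uf|_3\le C|f|_3,\qquad|(P_u-K_u)f|_0\le Cu^2|f|_3\qquad(u\le1),
\end{equation}
and the same for the adjoints.

\medskip\noindent\emph{Step 3: the density of the SDE.}
We use Duhamel's formula with coefficients frozen at the starting point, as in the forward method of \cite{BK}. For $f\in C_c^\infty$, \eqref{LIM} allows us to apply It\^o's formula to $P_{t-u}f$ along $x+ub(x)+\sigma(x)Y_u$. This gives
\begin{equation}\label{DUH}
P_t=K_t-\int_0^tH_uP_{t-u}\,du,\qquad H_uf(x)=\int K_u(x,y)(L_xf-L_yf)(y)\,dy,
\end{equation}
where $L_x,L_y$ are the frozen generators \eqref{GEN}. Put $\Delta_z(y)=(\Theta(x,z)-\Theta(y,z))K_u(x,y)$. The kernel of $H_u$ is
\[
\frac12\int\big(\Delta_z(y+z)+\Delta_z(y-z)-2\Delta_z(y)\big)dz-\operatorname{div}_y\big[(b(x)-b(y))K_u(x,y)\big].
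\]

We claim that $\|H_u\|_u\le Cu^{-1/2}$ for $u\le1$. Rescale $u$ to $1$, and put $\varepsilon=u^{1/\alpha}$, $R=1+|x-y|$ and $\rho=\rho(x-y)$. The claim becomes $|H_1(x,y)|\le C\varepsilon^{\alpha/2}\rho$. After rescaling, $\nabla\sigma$ and $\nabla^2\sigma$ are $O(\varepsilon)$, and $\nabla b$ is $O(\varepsilon^\alpha)$. By \eqref{PHI}, $|\partial_y^\nu K_1|\le CR^{-|\nu|}\rho$. So the drift term is $O(\varepsilon^\alpha\rho)$, and
\[
|z|^{d+\alpha}|\Delta_z(y)|\le C(1\wedge\varepsilon R)\rho,\qquad|z|^{d+\alpha}|\nabla^2\Delta_z(y)|\le C\varepsilon\rho .
\]
The region $|z|\le R/2$ contributes at most $C\rho\int(1\wedge\varepsilon|z|^2)|z|^{-d-\alpha}dz=C\varepsilon^{\alpha/2}\rho$. Since $1\wedge\varepsilon R\le(\varepsilon R)^{\alpha/2}$, the region $|z|>R/2$ contributes at most
\[
C\varepsilon^{\alpha/2}\Big(R^{-\alpha/2}\rho+R^{-d-\alpha}\int(1+|z|)^{-d-\alpha/2}dz\Big)\le C\varepsilon^{\alpha/2}\rho .
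\]
This proves the claim.

Now iterate \eqref{DUH}. The $j$-th term is a continuous kernel of norm at most $C^{j+1}t^{j/2}/\Gamma(1+j/2)$, and the remainder tends to $0$ as an operator on bounded functions. So $P_t$ has a continuous kernel, and
\begin{equation}\label{CLOSE}
\|P_t-K_t\|_t\le Ct^{1/2},\qquad t\le1 .
\end{equation}

\medskip\noindent\emph{Step 4: derivatives and conclusion.}
Put $F_u=P_u-K_u$ and $u_j=2^{-j}t$. Iterating $P_{2u}=P_uK_u+P_uF_u$ on the left factor of the last term gives
\[
P_t=\sum_{j\ge1}(P_{u_j}K_{u_j})\,F_{u_{j-1}}\cdots F_{u_1},
\]
since the remainder tends to $0$ by \eqref{CLOSE}. Step 1, \eqref{LIM} and rescaling give $\|\partial_x^\nu(P_uK_u)\|_{2u}\le Cu^{-|\nu|/\alpha}$ for $|\nu|\le3$. So the derivative $\partial_x^\nu$ of the $j$-th term has norm at most $t^{-|\nu|/\alpha}C^j2^{-j(j-1)/4}$, which is summable. The same argument applies to the adjoints. Hence
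\[
\|\partial_x^\nu P_t\|_t+\|\partial_y^\nu P_t\|_t\le Ct^{-|\nu|/\alpha},\qquad|\nu|\le3,\ t\le1,
\]
with weak derivatives at order $3$. With \eqref{PHI}, this gives (a).

For (b), rescale $t$ to $1$. Then apply the second bound in \eqref{LIM}, with $u=h/t$, to $P_1(\cdot,y)$, and its adjoint version to $P_1(x,\cdot)$. Finally, \eqref{CLOSE} and telescoping give $e_n\le C^nh^{1/2}$, which proves (c).\qed

\section{Necessity of the Corrections}\label{APP_CEX}

\noindent(1) Take $d=1$, $b=\sigma=1$, $x=0$ and Gaussian innovations, so that the scheme is exact on the grid. Fix $h$. For $\theta>0$ and $a=\theta+\theta^2/2$, put
\[
I(T)=\int e^{\theta y}(p_T^h-p_T)(0,y)\,dy=\E[e^{aZ^h}-e^{aZ}]\ge0 .
\]
This function is locally bounded, by Lemma \ref{TAILS} and the monotonicity of $Z^h$ in $T$. Either Euler bound of \cite[Theorem 3.1]{KKM}, with a constant independent of $T$, would give
\[
|p_T^h-p_T|(0,y)\le C\exp\big(CT^{\beta/(1+\beta)}-\rr^{2/(2-\beta)}/C\big)\qquad(T\ge1,\ |y|\ge1).
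\]
By Young's inequality, $\theta|y|\le\rr^{2/(2-\beta)}/(2C)+C'\theta^{2/\beta}T$. The region $|y|<1$ contributes at most $e^\theta$ to $I(T)$. Hence $I(T)\le\exp(C'\theta^{2/\beta}T+o(T))$. For small $\theta$ we have $\mu:=a^{1/\beta}>C'\theta^{2/\beta}$, so $\int_0^\infty\mu e^{-\mu T}I(T)dT$ would be finite.

But if $T$ is an independent exponential variable of parameter $\mu$, then $\P[Z>u]=\E e^{-\mu S_u}=e^{-au}$. The same integral therefore equals
\[
a\int_0^\infty\big(e^{a(h\lceil u/h\rceil-u)}-1\big)du=\infty .
\]

\noindent(2) For the standard Cauchy process on $\R$, $p_T(x,y)=\pi^{-1}\E[Z/(Z^2+r^2)]$. As $r\to0$ this tends to $\pi^{-1}\E[1/Z]=(\pi s)^{-1}\E[S_1^\beta]=\infty$. The density bound of \cite[Theorem 3.2]{KKM} stays bounded.

\medskip\noindent(3) Fix $h$ and $x\ne y$ under \AEul, and let $T\to0$. Then $\P[Z^h=h]\to1$, so $\liminf p_T^h(x,y)\ge p^h(h,x,y)>0$. The bound $\hat p_\beta+\tilde p_\beta$ of \cite[Theorem 3.1]{KKM} tends to $0$.

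\end{document}
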